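\documentclass[a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{exam}[subsubsection]{Example}
\newtheorem*{prob}{Problem}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}

\title[Polynomial equivalence for non-isolated singularities]{Polynomial equivalence for smooth functions with non-isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Nash function defined near a closed ball of $\R^n$ becomes a polynomial on the whole ball after a Nash change of coordinates close to the identity, whatever its singularities. We also characterize the smooth functions on $\R^n$ with compact critical set which are equivalent to polynomials: they must have an abstract algebraic model along the critical set, and be equivalent to a polynomial at infinity. This extends a theorem of Shiota from critical points of finite Milnor number to arbitrary compact critical sets.
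\end{abstract}

\maketitle

\section*{Introduction}

Determinacy theory grew out of the wish to replace a smooth function by a polynomial. Two functions $f$ and $g$ are called \emph{equivalent} if $g=f\circ\Phi$ for some smooth diffeomorphism $\Phi$. A germ with finite Milnor number is equivalent to one of its Taylor polynomials. The global question, namely which functions are equivalent to polynomials, goes back to Thom \cite{Thom}. Shiota \cite{Shiota} proved that a proper smooth function on $\R^n$, $n\neq4,5$, has this property if it has finitely many critical points, all of finite Milnor number. Analytic versions of the problem were studied in \cite{BKS} and \cite{Kucharz}.

When the Milnor number is infinite, no finite jet determines the germ, and one turns to infinite determinacy. A germ satisfying
\begin{equation}\label{loj}
|\nabla f(x)|\geq C|x-y|^\alpha\quad\text{near }y
\end{equation}
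is equivalent to any germ with the same Taylor series at $y$ (see \cite{Wilson} or part II of \cite{Wall}). Thilliez \cite{Thilliez}, following work of Sun \& Wilson and of Grandjean, obtained a corresponding theorem for germs with a prescribed critical locus. These results tell us when the Taylor series suffices, but they do not produce a polynomial. Indeed, Whitney \cite{Whitney} found analytic germs with a line of critical points whose moduli vary transcendentally.

It is therefore natural to assume that the singularities are algebraic, and to ask whether any obstruction remains. The known answers are local. By Bochnak \& Kucharz \cite{BK}, a Nash set germ is algebraic in suitable Nash coordinates. A Nash function germ becomes a polynomial after a change of coordinates and multiplication by a unit, and Bilski, Parusi\'nski \& Rond \cite{BPR} remove the unit at the cost of using a homeomorphism. Globally, the theorem of Artin \& Mazur turns a Nash function into a polynomial, but on a piece of some other variety.

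The purpose of this paper is to solve the problem in $\R^n$ itself, with no restriction on the singularities. Theorem \ref{ball} states that on a closed ball there is no obstruction at all. In particular, every Nash function is a polynomial on the whole ball in suitable Nash coordinates. Theorem \ref{global} treats functions on $\R^n$ with compact critical set. Such a function is equivalent to a polynomial if and only if it is so at infinity and its germ along the critical set can be realized on \emph{some} algebraic variety, with a Zariski closed critical set. The last requirement cannot be dropped (example \ref{ovals}). As applications, finite determinacy can be replaced by infinite determinacy in Shiota's theorem, Morse--Bott critical manifolds can be allowed, and Thilliez's theorem yields polynomial models on balls.

As in \cite{Thilliez}, Tougeron's implicit function theorem absorbs perturbations lying in the square of the Jacobian ideal. The difficulty is to place a thickening of the complex critical locus, together with the function that it carries, in algebraic position. We first move the unwanted sheets of this singular, non-reduced scheme away from the ball. We then remove denominators and stray real points by a birational polynomial map. Moving non-real points by polynomial approximation is an idea used for smooth submanifolds by Akbulut \& King \cite{AK}. Banecki's recent work \cite{Banecki} on the embedded Nash--Tognoli problem patches fibrewise approximations by a partition of unity, as we do in lemma \ref{sweep}, and we make no claim on the case of submanifolds. Shears fixing a set of codimension two are familiar from \cite{Winkelmann}. The addition of a dominating term at infinity is classical in this subject.

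\section{Definitions and Preliminary Tools}

\subsection{Notations}
We assume $n\geq2$, and smooth means $C^\infty$. A \emph{Nash} map is an analytic map with semialgebraic graph. Our reference for semialgebraic geometry, including \L ojasiewicz inequalities at infinity, is \cite{BCR}. Polynomials have real coefficients. A \emph{variety} is a smooth affine algebraic variety $V$ over $\R$ of pure dimension $n$, not necessarily connected. Its coordinate ring is $\R[V]$, and its sets of points are $V(\R)\subset V(\C)\subset\C^m$.

Let $\Omega\subset\R^n$ be open and let $f:\Omega\to\R^p$ be smooth, with $p\leq n$. We denote by $\delta_1,\dots,\delta_r$ the $p\times p$ minors of the jacobian matrix $f'$, and by $J_f$ the ideal that they generate in $C^\infty(\Omega)$. Their common zero set is the \emph{critical set} $K$. By partitions of unity, membership in a finitely generated ideal of $C^\infty(\Omega)$ can be checked locally.

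\subsection{Models along the critical set}\label{models}

\begin{deft}
A \emph{model} of $f$ is a triple $(V,g,\theta)$, where $V$ is a variety, $g\in\R[V]^p$, and $\theta$ is a diffeomorphism from an open neighborhood of $K$ onto an open subset of $V(\R)$, such that $f=g\circ\theta$ on this neighborhood. The model is \emph{closed} if $\theta(K)$ is Zariski closed in $V(\R)$.
\end{deft}

The Artin--Mazur theorem (\cite{BCR}, theorem 8.4.4) states that a Nash map on an open semialgebraic set can be written $g\circ\theta$, with $g$ polynomial and $\theta$ a Nash diffeomorphism onto an open subset of a nonsingular real algebraic set. Thus $f$ has a model as soon as it is Nash near $K$.

Suppose that $K$ is nowhere dense and that a model is given. Choose generators $\partial_1,\dots,\partial_k$ of the module of derivations of $\R[V]$, and let $w\in\R[V]$ be the sum of the squares of the $p\times p$ minors of $(\partial_ig_j)$. The real zeros of $w$ are the critical points of $g$, and
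\begin{equation}\label{wJ}
w\circ\theta\in J_f^2\quad\text{near }K.
\end{equation}
The components of $V$ on which $w$ vanishes identically do not meet the image of $\theta$, and we discard them. The set $Z=\{z\in V(\C)\,;\,w(z)=0\}$ then has dimension at most $n-1$.

\subsection{Absorbing small perturbations}
We need Tougeron's implicit function theorem (\cite{Tougeron}, chapter III) in the following uniform version.

\begin{lem}\label{toug}
Let $C\subset\Omega$ be compact. There is a smooth map $\xi(x,\eta)$, defined for $x$ near $C$ and for small $\eta=(\eta_{ij})\in(\R^p)^{r^2}$, such that $\xi(x,0)=0$ and
\[
f\big(x+\xi(x,\eta)\big)=f(x)+\sum_{i,j}\delta_i(x)\delta_j(x)\eta_{ij}.
\]
If $f$ is Nash, so is $\xi$.
\end{lem}

\begin{proof}
Cramer's rule gives matrices $M_j$, polynomial in the entries of $f'$, such that $f'M_j=\delta_j\mathrm{Id}$. Successive divided differences give
\[
f(x+\zeta)=f(x)+f'(x)\zeta+\sum R_{ab}(x,\zeta)\zeta_a\zeta_b,
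\]
where the $R_{ab}$ are smooth, and are Nash if $f$ is. Substitute $\zeta=\sum\delta_iM_jy_{ij}$. We obtain $f(x+\zeta)=f(x)+\sum\delta_i\delta_j\big(y_{ij}+Q_{ij}(x,y)\big)$ with $Q=O(|y|^2)$. It remains to solve $y+Q(x,y)=\eta$ by the implicit function theorem.
\end{proof}

Consequently, if $\omega_1,\dots,\omega_k\in J_f^2$ are fixed and $e_1,\dots,e_k$ are $C^1$-small on $C$, then $f+\sum\omega_le_l=f\circ\Theta$ on $C$. Here $\Theta$ is $C^1$-close to the identity, and $\Theta(x)=x$ wherever all the $e_l$ vanish.

\section{Two Theorems of Polynomial Equivalence}

\begin{thm}\label{ball}
Let $f:\Omega\to\R^p$ be a smooth map whose critical set is nowhere dense, and assume that $f$ has a model. Then, for any closed ball $B\subset\Omega$, there are a polynomial map $P:\R^n\to\R^p$ and a smooth embedding $\Phi$ of a neighborhood of $B$ in $\R^n$ such that
\[
f=P\circ\Phi.
\]
One can take $\Phi$ arbitrarily close to the identity in $C^\infty(B)$. If $f$ is Nash, then a model always exists and $\Phi$ can be taken Nash.
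\end{thm}

\begin{thm}\label{global}
Let $f:\R^n\to\R$ be a smooth function with compact critical set. Then $f$ is equivalent to a polynomial on $\R^n$ if and only if the following conditions hold:
\begin{gather}
f\text{ has a closed model,}\label{condA}\\
f\text{ is equivalent to a function which is polynomial outside a compact set.}\label{condB}
\end{gather}
\end{thm}

The proofs are given in section \ref{proofs}.

\subsection{Comments}

\begin{rem}
Any map of the form $P\circ\Phi$ has a model, so the hypothesis of theorem \ref{ball} is optimal. For $p=1$, the theorem applies to every non-constant Nash function on a connected open set. In particular, any Nash set defined near $B$ is carried, on $B$, onto the trace of an algebraic set by a Nash embedding close to the identity.
\end{rem}

\begin{rem}\label{proper}
Condition \eqref{condB} holds whenever $f$ is proper and $n\neq4,5$. We recall the standard argument. One may assume that $f\to+\infty$. If $c$ exceeds the critical values, the gradient flow identifies $\{f\geq c\}$ with $f^{-1}(c)\times[c,\infty)$. Hence $\{f\leq c\}$ is contractible, with simply connected boundary if $n\geq3$. It is diffeomorphic to a ball, by the Schoenflies theorem for $n\leq3$ and the $h$-cobordism theorem for $n\geq6$. So $f$ is equivalent to a function equal to $|x|^2+\mathrm{const}$ near infinity.
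\end{rem}

\subsection{Examples}

\begin{cor}[infinite determinacy and Morse--Bott functions]\label{MB}
Let $f:\R^n\to\R$ be smooth and satisfy \eqref{condB}. Assume that its critical set is the disjoint union of a finite set $Y$ and of compact submanifolds, finite in number, along which $f$ is Morse--Bott. Then $f$ is equivalent to a polynomial if and only if, at each $y\in Y$, the estimate \eqref{loj} holds and the Taylor series of $f$ is formally equivalent to an algebraic power series.
\end{cor}

\begin{proof}
Necessity follows from the \L ojasiewicz inequality. Conversely, a disjoint union of closed models is closed, so we may treat each component of $K$ separately.

At $y\in Y$, Borel's lemma provides coordinates in which $f$ is the sum of a Nash germ and a flat germ. By \eqref{loj}, $f$ is equivalent to this Nash germ. It has a model, which is closed since a point is Zariski closed.

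Near a critical manifold $M$, the Morse--Bott lemma gives $f=c+|u^+|^2-|u^-|^2$ on a sum $E^+\oplus E^-$ of euclidean vector bundles. By \cite{BT}, $M$ is diffeomorphic to a nonsingular real algebraic set on which every vector bundle is isomorphic to the image of a regular family of orthogonal projectors. The total space of $E^+\oplus E^-$ is then a closed model.
\end{proof}

Critical points of finite Milnor number satisfy both conditions. In view of remark \ref{proper}, the corollary thus contains the theorem of Shiota quoted in the introduction.

We turn to the singularities studied in \cite{Thilliez}. Let $\Omega$ be an open ball and let $\psi:\Omega\to\R^q$ be Nash. Put $X=\psi^{-1}(0)$ and $I=(\psi_1,\dots,\psi_q)C^\infty(\Omega)$. Let $Y$ be a finite set of non-isolated points of $X$ such that $\psi'$ has rank $q$ on $X\setminus Y$. For a smooth function $f=\sum f_{ij}\psi_i\psi_j$ with $f_{ij}=f_{ji}$, put $D_f=\det(f_{ij})|_X$.

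\begin{cor}[prescribed critical locus]\label{thil}
Assume that the critical set of $f$ is $X$, and that $D_f$ has no zero on $X\setminus Y$. Assume also that, for each $y\in Y$, the Taylor series of $f$ at $y$ is algebraic and
\[
|\nabla f(x)|\geq C\dist(x,X)^\alpha,\qquad |D_f(x)|\geq C|x-y|^\alpha\ \ (x\in X)
\]
hold near $y$. Then, on any closed ball $B\subset\Omega$, one has $f=P\circ\Phi$ with $P$ polynomial and $\Phi$ a smooth embedding.
\end{cor}

\begin{proof}
Off $Y$ we have $J_f=I$. Let $g_y$ be the Nash germ with the same Taylor series as $f$ at $y$. By faithful flatness, $g_y\in I^2$. Under the two estimates, theorem 2.1 and subsection 3.4 of \cite{Thilliez} give $g_y=f\circ\Phi_y$, where the components of $\Phi_y-\id$ are flat and belong to $I$. Cutting off $\Phi_y-\id$ in small balls gives a diffeomorphism of $\Omega$ preserving $I$. We may therefore assume that $f$ and the $f_{ij}$ are Nash near $Y$.

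Let $\mathfrak a$ be the sheaf of Nash ideals equal to $(J_f^2:I^2)$ near $Y$ and to the unit ideal elsewhere. It is a finite sheaf, that is, it is finitely generated on each member of a finite open semialgebraic cover. Such a sheaf is generated by global Nash functions $a_1,\dots,a_k$, and any section of the quotient sheaf lifts to a global Nash function (see \cite{CRS}). So $f_{ij}=g_{ij}+\sum_l\alpha_{ijl}a_l$, with $g_{ij}$ Nash and $\alpha_{ijl}$ smooth. Replace the $\alpha_{ijl}$ by polynomial approximations. Since $a_l\psi_i\psi_j\in J_f^2$, lemma \ref{toug} shows that $f$ is equivalent near $B$ to the resulting Nash function. Theorem \ref{ball} applies to the latter.
\end{proof}

\begin{exam}[a model which cannot be closed]\label{ovals}
This is a global variant of Whitney's example. Put $g_{a,b}=xy(x-y)(x-ay)(x-by)$. Let $j=(j_1,j_2)$ be a pair of algebraically independent real rational $GL_2$-invariants of binary quintics. The map $\kappa(a,b)=j(g_{a,b})$ is defined and injective on some disc of $\R^2$ on which $g_{a,b}$ has distinct roots. Place in this disc an affine image $C$ of the curve $v^2+(u^2-1)(u^2-4)=0$, which has two ovals $C_1$ and $C_2$. Embed a neighborhood of $C_1\times\{0\}\subset C\times\R^2$ in $\R^3$. Extend $g_{a,b}(x,y)$ to a smooth function $f$, equal to the squared norm near infinity, whose other critical points are nondegenerate. Then $f$ has a model and satisfies \eqref{condB}.

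Suppose that $f$ is equivalent to a polynomial $P$. Let $\Gamma\subset\C^3$ be the Zariski closure of the critical circle of $P$. It is a curve with only finitely many real points off the circle. Restrict the Taylor form of degree $5$ of $P$ at $z\in\Gamma$ to a fixed generic plane, and apply $j$. This defines a real rational map from $\Gamma$ to the Zariski closure of $\kappa(C)$, which is an irreducible curve. The number of preimages of a general point is constant, and non-real preimages of a real point come in pairs. However, a general point of $\kappa(C_1)$ has one real preimage, and a general point of $\kappa(C_2)$ has none. This is a contradiction.
\end{exam}

\begin{prob}
Suppose that each germ of $f$ is equivalent to a Nash germ. Does $f$ have a model near any closed ball? A positive answer would make the hypothesis of theorem \ref{ball} purely local.
\end{prob}

\section{Proofs}\label{proofs}

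\subsection{Moving the unwanted sheets}
In this subsection and in \ref{algpos}, $V$ is a variety, $w\in\R[V]$ vanishes identically on no component of $V$, and $Z\subset V(\C)$ is its zero set. Let $L\subset V(\R)$ be compact, and let $\phi_0$ be a smooth embedding of a neighborhood of $L$ in $\R^n$. Let $B\subset\R^n$ be a closed ball, and let $B'\subset\R^{n-1}$ be its projection. We assume
\begin{equation}\label{lid}
\phi_0(Z\cap\partial L)\cap(B'\times\R)=\emptyset,
\end{equation}
where $\partial L$ is the boundary of $L$ in $V(\R)$.

\begin{lem}\label{sweep}
There is a map $\phi\in\R[V]^n$, arbitrarily $C^1$-close to $\phi_0$ on $L$, which is an embedding near $L$ in $V(\R)$, is proper on $Z$, and satisfies $Z\cap\phi^{-1}(B)\subset L$.
\end{lem}

\begin{proof}
Approximate $\phi_0$ near $L$ by a polynomial map $(\pi,\tau)$, where $\pi=(\pi_1,\dots,\pi_{n-1})$. Noether normalization gives real linear forms $\ell_1,\dots,\ell_{n-1}$ such that $|z|\leq C(1+\max|\ell_i(z)|)$ on $Z$. Add $\varepsilon\ell_i^d$ to $\pi_i$, with $d>\deg\pi$ and $\varepsilon$ small. Then $\pi:Z\to\C^{n-1}$ is proper and has finite fibres, while $(\pi,\tau)$ is still an embedding near $L$ satisfying \eqref{lid}.

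Consider the compact set $E=Z\cap\pi^{-1}(B')$ and its subset
\[
T=\{z\in E\setminus L\,;\,\tau(z)\in\R\}.
\]
Any $z\in E\cap L$ is interior to $L$. At such a point, $(\pi,\tau)$ is a local biholomorphism commuting with conjugation. So the nearby points with real image are real, and they lie in $L$. It follows that $T$ is compact.

Fix $b\in B'$. The set $E_b=(Z\cap\pi^{-1}(b))\setminus L$ is finite and stable under conjugation. Choose $e\in\R[V]$ equal to $1$ on $E_b\cap T$ and to $0$ on $E_b\setminus T$. Choose $h\in\R[V]$ vanishing on $E_b$ and positive on $L$. If $q$ is a good polynomial approximation of $e/h$ on $L$, then $v=e-hq$ satisfies $|v|<\frac14$ on $L$. Let $\Delta_0,\Delta_1\subset\C$ be the open discs of radius $\frac14$ centered at $0$ and $1$. By compactness of $E$ and $T$, the point $b$ has an open neighborhood $U$ in $\R^{n-1}$ such that
\[
v(E\cap\pi^{-1}(U))\subset\Delta_0\cup\Delta_1,\qquad v(T\cap\pi^{-1}(U))\subset\Delta_1.
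\]
Cover $B'$ by finitely many such sets $U_j$, with functions $v_j$. Choose smooth functions $\rho_j\geq0$, compactly supported in $U_j$, whose sum is $1$ on $B'$.

By Runge's theorem, there are real polynomials $p_k$ converging uniformly to $0$ on $\Delta_0$ and to $1$ on $\Delta_1$. On $E$, the sums $\sum_j\rho_j(\pi)p_k(v_j)$ converge uniformly to a continuous \emph{real-valued} function $\chi$, equal to $1$ on $T$. Choose polynomials $\rho_{jk}$ converging to $\rho_j$ in $C^1$ on compact subsets of $\R^{n-1}$, so fast that
\[
u_k=\sum_j\rho_{jk}(\pi)\,p_k(v_j)\in\R[V]
\]
still converges uniformly to $\chi$ on $E$. On the complex neighborhood $W=\{\max_j|v_j|<\frac14\}$ of $L$, the holomorphic functions $p_k(v_j)$ tend uniformly to $0$. Hence $u_k\to0$ locally uniformly on $W\cap\pi^{-1}(\R^{n-1})$, and locally in $C^1$ on $W\cap V(\R)$.

Fix $R>0$ such that $\mathrm{Re}\,\tau+R>\max_{y\in B}y_n$ on $E$, and put $\phi^k=(\pi,\tau+Ru_k)$. For large $k$, all the assertions hold for $\phi^k$ except perhaps the last one. Suppose that, along a subsequence, there are points $z_k\in Z\setminus L$ with $\phi^k(z_k)\in B$. They lie in $E$, so we may assume $z_k\to z$. Then $(\pi(z),\tau(z)+R\chi(z))\in B$. Thus $\tau(z)$ is real, and $z\notin T$ by the choice of $R$. Hence $z\in E\cap L$.

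Use $(\pi,\tau)$ as holomorphic coordinates near $z$, and write $z_k=(b_k,\zeta_k)$ with $b_k$ real. The functions $\zeta\mapsto\zeta+Ru_k(b_k,\zeta)$ commute with conjugation, and they converge uniformly to the identity on a fixed disc centered at $\tau(z)$. For large $k$ they are injective on a smaller disc. Their value at $\zeta_k$ is real, so $\zeta_k$ is real. Therefore $z_k\in L$, a contradiction.
\end{proof}

\subsection{Removing a set of codimension two}

\begin{lem}\label{clear}
Let $G_0\neq0$ be a polynomial. Let $\Sigma\subset\C^n$ be an algebraic set defined over $\R$, of dimension at most $n-2$, and disjoint from a closed ball $B\subset\R^n$. Then there are a polynomial map $s$, an open semialgebraic neighborhood $U$ of $B$ in $\R^n$, and a polynomial factorization $G_0\circ s=aG$, such that:
\begin{enumerate}
\item[(i)] the real map $s:s^{-1}(U)\to U$ is an orientation-preserving diffeomorphism, and $a$ has no zero on $s^{-1}(U)$;
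\item[(ii)] $s(z)\notin\Sigma$ for every $z\in\C^n$ with $G(z)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We center $B$ at $0$. For $y\in\R^n$ and a real unit vector $v$, say that $(y,v)$ is \emph{free} if the complex projective line through $y$ with direction $v$ misses the projective closure of $\Sigma$. This is an open condition. Since $\dim\Sigma\leq n-2$, it holds for a dense set of vectors $v$ whenever $y\notin\Sigma$. If $v$ occurs in a free pair, the projection along $v$ is proper on $\Sigma$, so its image is algebraic. Summing the squares of real equations of this image, we obtain a polynomial $h_v\geq0$, constant in the direction $v$, which vanishes on $\Sigma$ and satisfies $h_v(y)>0$ for every free pair $(y,v)$.

The polynomial map
\[
\kappa_v(y)=y+h_v(y)\langle y,v\rangle v
\]
is an orientation-preserving diffeomorphism of $\R^n$. In $\C^n$ we have $\kappa_v^{-1}(\Sigma)=\Sigma$, because $h_v\circ\kappa_v=h_v$ and $\kappa_v$ fixes the zeros of $h_v$. The real inverse of $\kappa_v$ fixes $y$ if $h_v(y)\langle y,v\rangle=0$, and strictly decreases its norm otherwise.

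Choose $\varepsilon>0$ and a nonempty open set $\mathcal V$ of unit vectors such that $(y,v)$ is free for $|y|\leq\varepsilon$ and $v\in\mathcal V$. By compactness, there are $v_1,\dots,v_l$ such that each point of the shell $\{y\in B\,;\,|y|\geq\varepsilon\}$ is moved by some $\kappa_{v_i}$. The composite of the $\kappa_{v_i}^{-1}$ never increases the norm, and decreases it by at least a fixed amount on the shell. Some iterate of it therefore maps $B$ into $\{|y|<\varepsilon\}$. The inverse $\kappa$ of this iterate is polynomial, and $\kappa^{-1}(\Sigma)=\Sigma$ in $\C^n$.

Choose $v\in\mathcal V$ at which the leading form of $G_1=G_0\circ\kappa$ does not vanish. Use orthonormal coordinates $(y',t)$ with last axis $v$, and write $h_v=h(y')$. For large $c$, neither $h$ nor $a(y')=G_1(y',c)$ vanishes for $|y'|\leq\varepsilon$. Put
\[
s_0(y',t)=\big(y',\,c+h(y')a(y')^2t\big),\qquad s=\kappa\circ s_0,\qquad U=\kappa(\{|y'|<\varepsilon\}).
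\]
Taylor's formula gives $G_1\circ s_0=aG$, where $G\equiv1$ modulo $h$. Assertion (i) is clear. If $G(z)=0$, then $h(z')\neq0$. Hence $s_0(z)\notin\Sigma$, and (ii) follows.
\end{proof}

\subsection{Algebraic position}\label{algpos}

\begin{prop}\label{key}
Let $\phi$ be given by lemma \ref{sweep}, and let $g\in\R[V]^p$. There are a polynomial $G$, a polynomial map $P$, and an orientation-preserving Nash embedding $\sigma$ of a neighborhood of $B$ in $\R^n$, such that:
\begin{enumerate}
\item[(i)] the zeros of $G\circ\sigma$ in $B$ belong to $\phi(Z\cap L)$;
\item[(ii)] in the ring of analytic germs at any point of $Z\cap\phi^{-1}(B)$, the functions $G\circ\sigma\circ\phi$ and $w$ generate the same ideal, and $g\equiv P\circ\sigma\circ\phi$ modulo $w$;
\item[(iii)] if $\phi(Z\cap V(\R))\subset B$, then the zero set of $G$ in $\R^n$ is $\sigma(\phi(Z\cap V(\R)))$.
\end{enumerate}
\end{prop}

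\begin{proof}
Put $R=\R[y_1,\dots,y_n]$ and $M=\R[V]/(w)$. Since $\phi$ is proper on $Z$, the map $\phi^*:R\to M$ is finite. Its kernel is principal. Indeed, this is clear if $M=0$. Otherwise $M$ is Cohen--Macaulay of pure dimension $n-1$, so all the associated primes of the kernel have height one, and $R$ is factorial. Let $G_0\neq0$ be a generator.

A point $y\in B$ has at most one preimage in $Z$. This preimage is real, and $\phi$ is \'etale there. Hence $M/\mathfrak m_yM$ is $0$ or $\R$. By Nakayama's lemma, the cokernel of $\phi^*$ vanishes at $\mathfrak m_y$. Let $H$ be the sum of the squares of generators of the annihilator of this cokernel. Then $H>0$ on $B$, and $\phi^*$ induces an isomorphism
\begin{equation}\label{iso}
R_H/(G_0)\simeq M_H.
\end{equation}
Moreover, there is a polynomial map $P_0$ with $(H\circ\phi)\,g\equiv P_0\circ\phi$ modulo $w$. At a point of $Z\cap\phi^{-1}(B)$, the map $\phi$ identifies the completed local rings of $V$ and of affine space. So \eqref{iso} shows that $G_0\circ\phi$ and $w$ generate the same ideal of formal germs, hence of analytic germs.

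We remove from $G_0$ the irreducible factors which divide $H$. This affects none of the preceding conclusions. Then $\Sigma=\{G_0=H=0\}\subset\C^n$ has dimension at most $n-2$ and misses $B$. Apply lemma \ref{clear}, and let $\sigma$ be the inverse of $s$ over $U$. The polynomial $H\circ s$ vanishes at no complex zero of $G$. By the Nullstellensatz, there is a real polynomial $H_1$ with $H_1\cdot(H\circ s)\equiv1$ modulo $G$. Put $P=H_1\cdot(P_0\circ s)$. Since $G\circ\sigma$ is a unit multiple of $G_0$ on $U$, assertion (ii) follows.

If $y$ is a real zero of $G$, then $G_0(s(y))=0$ and $H(s(y))\neq0$. By \eqref{iso}, $s(y)$ is the image under $\phi$ of a real point of $Z$. This gives (i). It also gives (iii), since every point of $U$ has exactly one real preimage under $s$.
\end{proof}

\subsection{Proof of theorem \ref{ball}}
Choose concentric closed balls $B\Subset B_1\Subset B_2\subset\Omega$. Let $(V,g,\theta)$ be a model, with $w$ and $Z$ as in \ref{models}. In the Nash case, we take $\theta$ Nash and defined near all of $B_2$.

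We first arrange \eqref{lid}. Since $K$ is nowhere dense, there is a small open ball $B_0$ whose closure lies in the interior of $B_2$ and misses $B_1\cup K$. Put $D=B_2\setminus B_0$, and let $\iota$ be the inversion about the center of $B_0$. The ball $\iota(B_1)$ is disjoint from the closed ball bounded by $\iota(\partial B_2)$, so a hyperplane strictly separates them. After composing $\iota$ with a rotation, we may assume that this hyperplane is parallel to the last axis. We can then choose a closed ball $B^*$, containing $\iota(B_1)$ in its interior, such that the vertical cylinder through $B^*$ misses $\iota(\partial B_2)$.

Let $\mathcal N$ be a compact neighborhood of $K\cap D$ in the domain of $\theta$. Let $\chi$ be a smooth function supported in the interior of $\mathcal N$ and equal to $1$ near $K\cap D$. In the Nash case, take $\chi=1$ near $D$. Put $L=\theta(\mathcal N\cap D)$ and $\phi_0=\iota\circ\theta^{-1}$. Then $Z\cap L=\theta(K\cap D)$ and $Z\cap\partial L\subset\theta(K\cap\partial B_2)$. Thus \eqref{lid} holds for $B^*$, and we apply lemma \ref{sweep} and proposition \ref{key} to this ball. If the approximation is close enough, the map
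\[
\Psi_0=\iota+\chi\cdot(\phi\circ\theta-\iota)
\]
is an embedding of $D$ with $\Psi_0(B_1)\subset B^*$. On the interior of $B_1$, put $\Psi=\sigma\circ\Psi_0$ and $\omega=G\circ\Psi$. By (i) and the injectivity of $\Psi_0$, the zeros of $\omega$ lie in $K$. By (ii) and \eqref{wJ}, we have
\[
\omega\in J_f^2,\qquad f-P\circ\Psi=\omega\alpha
\]
for some smooth map $\alpha$.

Let $q$ be a polynomial approximation of $\alpha\circ\Psi^{-1}$. Then $(P+Gq)\circ\Psi=f+\omega e$, where $e=q\circ\Psi-\alpha$ is $C^1$-small on a ball strictly between $B$ and $B_1$. Lemma \ref{toug} gives $f+\omega e=f\circ\Theta$ on this ball, with $\Theta$ close to the identity. Therefore $f=(P+Gq)\circ\Phi$ near $B$, where $\Phi=\Psi\circ\Theta^{-1}$.

In the Nash case, $\Psi$ is Nash. So are $\alpha$ and $\omega/(w\circ\theta)$, which are analytic quotients of Nash maps. The Cauchy--Binet formula writes $w\circ\theta$, hence $\omega$, as a Nash combination of the $\delta_i\delta_j$. So $\Theta$ and $\Phi$ are Nash.

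Finally, let $\Lambda$ be a polynomial approximation of $\Phi$ on a ball slightly larger than $B$. We may replace $P+Gq$ by $(P+Gq)\circ\Lambda$, and $\Phi$ by $\Lambda^{-1}\circ\Phi$, which is as close to the identity as we wish. \qed

\subsection{Proof of theorem \ref{global}}
Necessity is obvious. Assume \eqref{condA} and \eqref{condB}. We may suppose that $f$ equals a polynomial $Q$ outside a compact set containing $K$. Since $K$ is compact, $Q$ has degree $d\geq1$. Near $K$, the function $f$ is analytic in suitable charts, so the interior of $K$ is closed in $\R^n$. It is therefore empty.

\subsubsection{Coordinates at infinity}
After a linear change of coordinates, and possibly a change of sign of $f$, the coefficient of $x_n^d$ in $Q$ is $1$. After a translation, the compact set above lies in $\{x_n>0\}$. Put $\lambda=1+|x'|^2$ and substitute $x_n=M\lambda t$, with $M$ large. From now on we write $x=(x',t)$. The set $K$ and the support of $f-Q$ are compact subsets of the slab $S=\{0<t<1\}$. Since the term $x_n^d$ dominates, we have
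\begin{equation}\label{Qest}
Q/t^d\geq\lambda\quad\text{and}\quad t\,\partial_tQ/Q\geq\tfrac12\qquad\text{for }|t|\geq1.
\end{equation}

Let $\A$ be the ring of polynomials in $t$ whose coefficients are rational functions of $x'$ with denominators having no real zero. For $m\in\mathbb Z$, let $\A_m$ consist of the elements whose coefficients are $O(\lambda^{-m})$, together with their first derivatives. Then $\A_m\A_{m'}\subset\A_{m+m'}$, and $\A=\bigcup_m\A_m$ by the \L ojasiewicz inequality.

\subsubsection{Normalization along $K$}
We claim that, after composing $f$ with a diffeomorphism compactly supported in $S$, there are $G,P\in\A$ such that
\begin{gather}
G^{-1}(0)=K,\qquad G\in J_f^2,\qquad f-P\in G\,C^\infty(\R^n),\label{GP}\\
G=1+\sum_{i\geq1}g_i(x')t^i\quad\text{with }g_i\in\A_{i+1}.\label{gi}
\end{gather}
If $K$ is empty, take $G=1$ and $P=0$. Otherwise, let $(V,g,\theta)$ be a closed model. Choose $h\in\R[V]$, nonnegative on $V(\R)$, whose real zero set is $\theta(K)$. After multiplying it by a power of $1+|z|^2$, we may assume that $h$ is proper on $V(\R)$. For small $\varepsilon>0$, the real set $\{h\leq\varepsilon^2\}$ lies in the image of $\theta$. Replace $V$ by the variety
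\[
\{(z,u)\,;\,z\in V,\ u^2=\varepsilon^2-h(z),\ u(u+\varepsilon)\neq0\},
\]
which is \'etale over $V$, and replace $\theta$ by its lift with $u>0$. Now $\theta(K)$ is the set of \emph{all} real critical points of $g$. With the notation of \ref{models}, this means $Z\cap V(\R)=\theta(K)$.

Let $\Delta\subset S$ be a solid ellipsoid containing $K$ in its interior, and let $B$ be a closed ball containing $\Delta$ in its interior. Take for $L$ a small compact neighborhood of $\theta(K)$, and put $\phi_0=\theta^{-1}$. Condition \eqref{lid} holds since $Z\cap\partial L=\emptyset$. Apply lemma \ref{sweep} and proposition \ref{key}. By a cutoff, $\phi\circ\theta$ agrees near $K$ with a diffeomorphism of $\R^n$ close to the identity. Composing the latter with $\sigma$, we obtain an orientation-preserving embedding $\Psi:\Delta\to\R^n$. We have $G^{-1}(0)=\Psi(K)$ by (iii). Near $K$, (ii) gives $G\circ\Psi\in J_f^2$ and $f\equiv P\circ\Psi$ modulo $G\circ\Psi$.

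Translate so that $\Psi(\Delta)\subset\{t>0\}$. Then $G(x',0)$ has no real zero, and we divide $G$ by it. Next, compose $\Psi$ with $(x',t)\mapsto(x',\varepsilon\lambda^kt)$, and compose $G$ and $P$ with the inverse map. The coefficient of $t^i$ in $G$ is divided by $(\varepsilon\lambda^k)^i$. So \eqref{gi} holds for $k$ large, and then $\Psi(\Delta)\subset S$ for $\varepsilon$ small. By the disc theorem \cite{Palais}, $\Psi$ extends to a diffeomorphism compactly supported in $S$. Replacing $f$ by $f\circ\Psi^{-1}$ proves the claim.

Put $\mathcal U=\{|t|\leq\max(4,\lambda)\}$. By \eqref{gi}, both $G-1$ and $t\partial_tG$ tend to $0$ at infinity in $\mathcal U$. Hence $1/G$ and $t\partial_tG/G$ are bounded on $\mathcal U\cap\{|t|\geq1\}$. Also, $G$ and $\nabla G$ are bounded for $|t|\leq4$.

\subsubsection{Construction of an approximation in $\A$}
Fix a smooth function $\chi$ with values in $[0,1]$, compactly supported in $S$, and equal to $1$ on an open neighborhood $\mathcal O$ of $K$. The \L ojasiewicz inequality for $\nabla Q$ gives an integer $\ell\geq0$ and $c>0$ such that
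\begin{equation}\label{grad}
|\nabla f|\geq c\lambda^{-\ell}\quad\text{on }\{|t|\leq4\}\setminus\mathcal O.
\end{equation}
Put $F_0=Q+(P-Q)(1-G)^m$, with $m\geq1$ so large that $F_0-Q\in t\A_{\ell+1}$. Since $F_0\equiv P$ modulo $G$, and $f=Q$ near $\{t=0\}$, the function $\alpha=\lambda^\ell(f-F_0)/(tG)$ is smooth on $\R^n$. In the slab $\{|t|\leq4\}$, it tends to $0$ at infinity together with its gradient.

We can approximate $\alpha$ by an element $q\in\A_0$, uniformly with first derivatives on this slab. To see this, cut $\alpha$ off for large $|x'|$, and apply the Weierstrass theorem on $S^{n-1}\times[-4,4]$ through stereographic projection. Put
\[
F_1=F_0+t\lambda^{-\ell}Gq,\qquad R=F_1-Q\in t\A_\ell,\qquad D=\lambda^{-\ell}G^2t^d(t/3)^{2N},
\]
and $F=F_1+D$. We choose $q$ first, and then the large integer $N$. We have
\begin{equation}\label{err}
F-f=\lambda^{-\ell}Ge,\qquad e=t(q-\alpha)+Gt^d(t/3)^{2N},
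\end{equation}
and $e$ can be made arbitrarily small in the $C^1$ norm on $\{|t|\leq2\}$.

\subsubsection{Estimates for $|t|\geq2$}
We claim that these choices can also ensure
\begin{equation}\label{outer}
\nabla\big(Q+s(R+D)\big)\neq0,\qquad|Q+s(R+D)|\geq\lambda|t|-1
\end{equation}
for $|t|\geq2$ and $0\leq s\leq1$.

By \eqref{Qest}, $D$ and $Q$ have the same sign there, and $|\partial_tQ|\geq\frac12$. For large $N$, we have $t\partial_tD/D\geq N$ on $\mathcal U\cap\{|t|\geq2\}$, so $\partial_tD$ and $\partial_tQ$ have the same sign on this set. For $2\leq|t|\leq4$, we have $R=F_1-f$. Thus $|R|\leq1$ and $|\partial_tR|<\frac12$ if $q$ is close to $\alpha$, and \eqref{outer} follows.

Now let $|t|\geq4$. We have $|R|+|\nabla R|\leq C\lambda^{-\ell}|t|^{m_1}$ and $|G|\geq c|t|^{-m_2}$, with constants independent of $N$. Outside $\mathcal U$, where $|x|\leq2|t|$, the second estimate is the \L ojasiewicz inequality. Hence, for any prescribed $C'$ and $m'$,
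\begin{equation}\label{domin}
|D|\geq C'|t|^{m'}\big(|R|+|\nabla R|\big)\quad\text{for }|t|\geq4
\end{equation}
once $N$ is large. This proves the second part of \eqref{outer}. It also proves the first part on $\mathcal U$, where $|\partial_tD|\geq N|D|/|t|\geq|\partial_tR|$.

It remains to treat $\mathcal W=\{|t|\geq\max(4,\lambda)\}$. Put $\Gamma=\lambda^{-\ell}G^2$ and consider the vector
\[
W(x,\nu,\mu)=\frac{\nabla\Gamma}{\Gamma}+\nu\frac{\nabla t}{t}+\mu\frac{\nabla Q}{Q}\qquad(x\in\mathcal W,\ \nu\geq0,\ \mu\geq0).
\]
By \eqref{Qest}, its last component satisfies $tW_n\geq\nu+\mu/2-C$ for $x$ in any given compact subset of $\mathcal W$. We assert that $W$ has no zero with $\nu\geq\nu_0$, for some $\nu_0$. Otherwise, semialgebraic choice gives zeros $(x(\nu),\nu,\mu(\nu))$ depending semialgebraically on large $\nu$. The preceding inequality forces $x(\nu)\to\infty$, so $|t|$ and $|Q|$ tend to infinity along this arc. Puiseux expansions show that
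\[
\frac{d\log\Gamma}{d\nu}\to0,\qquad\nu\frac{d\log|t|}{d\nu}\to a>0,\qquad\frac{d\log|Q|}{d\nu}>0.
\]
Thus $\langle W,dx/d\nu\rangle>0$ for large $\nu$, a contradiction.

The infimum of $|W|$ over $\nu\geq\nu_0$ and $\mu\geq0$ is therefore a semialgebraic function on $\mathcal W$ which is locally bounded away from $0$. So it is at least $c|t|^{-m_3}$, for suitable $c>0$ and $m_3$. For $s>0$ we have
\[
\nabla Q+s\nabla D=sD\,W\big(x,\,d+2N,\,Q/(sD)\big).
\]
By \eqref{domin}, the norm of this vector exceeds $s|\nabla R|$ when $N$ is large. The case $s=0$ is covered by \eqref{Qest}. This proves \eqref{outer}.

\subsubsection{End of the proof}
By \eqref{GP}, \eqref{err} and lemma \ref{toug}, the function $f_1=f+\chi(F-f)$ is equivalent to $f$. Put $\Phi_s=f_1+s(1-\chi)(F-f)$ for $0\leq s\leq1$, so that $\Phi_0=f_1$ and $\Phi_1=F$. This family of functions does not depend on $s$ in $\mathcal O$. On $\{|t|\leq2\}\setminus\mathcal O$, the estimates \eqref{grad} and \eqref{err} give $|\nabla\Phi_s|\geq\frac c2\lambda^{-\ell}$ and $|\partial_s\Phi_s|\leq C\lambda^{-\ell}$. For $|t|\geq2$, we have $\Phi_s=Q+s(R+D)$. The vector field
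\[
-\frac{\partial_s\Phi_s}{|\nabla\Phi_s|^2}\,\nabla\Phi_s,
\]
taken to be $0$ on $\mathcal O$, is therefore smooth on $\R^n\times[0,1]$ and bounded for $|t|\leq2$. The value of $\Phi_s$ is constant along each trajectory. By \eqref{outer}, a trajectory meets $\{|t|\geq2\}$ only in a bounded set. Its speed is thus bounded, and the flow exists for $0\leq s\leq1$. Hence $f_1$ is equivalent to $F$.

Finally, $F-Q\in t\A$. Let $\beta(x')>0$ be a common denominator of the coefficients of $F-Q$. The map $(x',t)\mapsto(x',\beta(x')t)$ is a diffeomorphism of $\R^n$, and $F(x',\beta(x')t)$ is a polynomial. \qed

\end{document}
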